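\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cond}{cond}

\begin{document}

\title{\bf A short proof of the classification of geometric families of $4$-dimensional Galois representations}
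\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dieulefait and Vila. Under their hypotheses, a non-selfdual geometric family of four-dimensional Galois representations is a sum of two modular families, or is induced, or has image as large as possible at almost every prime. We attach to the residual image a Lie algebra, spanned by the tangent vectors of polynomial curves of bounded degree. Tame inertia supplies such curves, and B\'ezout's theorem turns them into a lower bound for the order of the image. No classification or structure theory of finite linear groups is needed.
\end{abstract}

\section{Introduction}

In this paper we reprove the classification theorem of Dieulefait and Vila \cite{DV11} for non-selfdual families of four-dimensional Galois representations. Their proof starts from the main result of \cite{DV08}, which is obtained by examining in turn each class of maximal subgroups of $\GL_4(\F_\ell)$, of $\GL_4(\F_{\ell^2})$ and of the unitary group. We replace both the list of subgroups and its examination by one elementary statement, Proposition \ref{prop:three}. Subfield, extension field, extraspecial and exceptional subgroups never come up. We also treat the two kinds of induced families together, without the theorem of Serre and Ribet on residually abelian families.

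Large image results in greater generality have since been obtained by Hui \cite{H15,H23a,H23b} and by Hui and Larsen \cite{HL}. They rest on Nori's theory \cite{No} and on the independence of $\ell$ of formal characters. For recent results valid at a set of primes of density one, see \cite{BH,Sh}. We use none of these theorems.

Several of our ideas have earlier sources. Viewing tame inertia as an algebraic torus of bounded degree is due to Serre \cite{S86} (see also \cite{H15}). Filling out a group with products of curves is familiar, for unipotent one-parameter subgroups, from the work of Nori \cite{No}, Gabber \cite[Ch.~12]{Ka}, and Hrushovski and Pillay \cite{HP}. Our observation is that the curves inside tame inertia and their conjugates already suffice, and that only their tangent vectors have to be understood. In the reducible case we follow \cite{DV11}.

\bigskip
\noindent{\bf The Setup.}
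Let $K\subset\overline{\Q}\subset\C$ be an imaginary quadratic field, with ring of integers $\OO$. For each prime $\lambda$ of $K$, let $\ell$ be its residue characteristic, and fix a $K$-embedding $\overline{\Q}\to\overline{K}_\lambda$. We write $\chi$ for the cyclotomic character and for its reduction. Signs are normalized so that $\chi(\Frob_p)=p$ and $\chi$ has Hodge--Tate weight $1$. Let
$$\rho_\lambda:G_\Q\longrightarrow\GL_4(K_\lambda)$$
be a compatible family which is \emph{geometric}, that is, made of subquotients of the \'etale cohomology of a smooth projective variety over $\Q$. We suppose that the Hodge--Tate weights are $\{0,1,2,3\}$ and that $\det\rho_\lambda=\chi^6$. Let $N$ be the product of the primes where the variety has bad reduction. Geometry enters only through the following standard properties, which are part of the setting of \cite{DV11}.
\begin{itemize}
\item For $p\nmid N\ell$, the representation $\rho_\lambda$ is unramified at $p$, and $\Frob_p$ has characteristic polynomial
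$$P_p(x)=x^4-a_px^3+b_px^2-p^3\bar a_px+p^6\in\OO[x].$$
It is independent of $\lambda$, and its roots have absolute value $p^{3/2}$ (purity).
\item For $\ell\nmid N$, the representation $\rho_\lambda$ is crystalline at $\ell$.
\item The prime-to-$\ell$ Artin conductors $\cond(\rho_\lambda)$ have a finite least common multiple $c$ (see \cite[Proposition 6.3.2]{Be}).
\end{itemize}
Let $d$ be the largest integer whose square divides $c$. Let $Q_p(x)$ be the characteristic polynomial of $\Frob_p$ on $\wedge^2\rho_\lambda$.

\medskip
\noindent{\bf Condition A.} {\it Either $d=1$, or $Q_p(-p^3)\neq0$ for some prime $p\nmid N$ with $p\equiv-1\pmod d$.}
\medskip

Write $g^*$ for the conjugate transpose of $g$. We call the image of $\rho_\lambda$ \emph{as large as possible} if in a suitable basis it equals
\begin{align*}
&\{g\in\GL_4(\Z_\ell):\ \det g=x^6\text{ for some }x\in\Z_\ell^\times\} &&(\ell\text{ split}),\\
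&\{g\in\GL_4(\OO_\lambda):\ g^*g=x^3,\ \det g=x^6\text{ for some }x\in\Z_\ell^\times\} &&(\ell\text{ inert}).
\end{align*}
Below, $\sigma_{f,\lambda}$ is the representation attached to a newform $f$, isomorphisms are over $\overline K_\lambda$, and ``almost every'' means all but finitely many.

\begin{theorem}[{\cite[Theorem 1.1]{DV11}}]\label{thm:main}
Let $\{\rho_\lambda\}$ be a family as above which satisfies Condition A. Suppose that $\Q(a_p^2)=K$ and $b_p\ne0$ for some prime $p\nmid N$. Then one of the following is true.
\begin{enumerate}
\item[(i)] There are cuspidal newforms $f_1,f_2$, of weights $4$ and $2$, with $\rho_\lambda^{ss}\cong\sigma_{f_1,\lambda}\oplus(\sigma_{f_2,\lambda}\otimes\chi)$ for every $\lambda$.
\item[(ii)] There is a number field $E$ such that $\rho_\lambda\cong\Ind_E^\Q\varphi_\lambda$ for every $\lambda$, where $\varphi_\lambda$ is a representation of $G_E$ of dimension one or two which does not extend to $G_\Q$.
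\item[(iii)] For almost every $\lambda$, the image of $\rho_\lambda$ is as large as possible.
\end{enumerate}
\end{theorem}

In \cite{DV11}, item (iii) is expressed through projective images. Let $\PSL_4(\Z_\ell)$ and $\PSU_4(\Z_\ell)$ denote the groups $\SL_4(\Z_\ell)$ and $\SU_4(\Z_\ell)$ modulo scalars.

\begin{cor}\label{cor:proj}
Suppose that $\ell$ is odd and that the image of $\rho_\lambda$ is as large as possible. For split $\ell$, the projective image contains $\PSL_4(\Z_\ell)$. For inert $\ell$, it equals $\PSU_4(\Z_\ell)$ if $\ell\equiv1\pmod4$, and contains this group with index $2$ if $\ell\equiv3\pmod4$.
\end{cor}

\noindent Remark: In \cite{DV08,DV11} equality with $\PSU_4(\Z_\ell)$ is written for inert primes in both congruence classes. For $\ell\equiv3\pmod 4$ it has to be read as an inclusion, since the index $2$ is forced by the multiplier $\chi^3$ and the determinant $\chi^6$.

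\medskip
The proof also gives the semistable version, \cite[Corollary 1.2]{DV11}. Here \emph{semistable} means that inertia at every $q\mid N$ acts unipotently in every $\rho_\lambda$ with $\ell\ne q$.

\begin{cor}\label{cor:ss}
For a semistable family, Theorem \ref{thm:main} holds without Condition A and without the alternative (ii). The forms in (i) can be taken with trivial nebentypus.
\end{cor}

\section{Previous results and tools}

Put $k=\overline{\F}_\ell$, and let $\bar\rho_\lambda:G_\Q\to\GL_4(k)$ be the semisimplified reduction of $\rho_\lambda$. Its conductor divides $c$. Recall that conductors are multiplicative in direct sums, and that $\cond(\det\sigma)$ divides $\cond(\sigma)$.

We quote three arithmetic theorems. The first two are also used in \cite{DV11}. Let $I_\ell$ be an inertia group at $\ell$, and let $\psi_r:I_\ell\twoheadrightarrow\F_{\ell^r}^\times$ be the fundamental character of level $r$.

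\begin{theorem}[Fontaine--Laffaille \cite{FL}]\label{thm:FL}
Let $\ell\geq5$ and $\ell\nmid N$. Each subquotient $\sigma$ of $\bar\rho_\lambda|_{G_{\Q_\ell}}$ has a set of $\dim\sigma$ weights. These sets are additive in exact sequences, and that of $\bar\rho_\lambda$ is $\{0,1,2,3\}$.
\begin{enumerate}
\item[(1)] If $\sigma$ is irreducible of dimension $r$, then for some ordering $n_0,\dots,n_{r-1}$ of its weights, $I_\ell$ acts through the $r$ conjugates of $\psi_r^{\,n_0+n_1\ell+\dots+n_{r-1}\ell^{r-1}}$. Hence, for any $\sigma$, we have $\det\sigma|_{I_\ell}=\chi^w$, where $w$ is the sum of the weights.
\item[(2)] If $\sigma$ has dimension two and weights $a<b$, then $\sigma\otimes\chi^{-a}$ has Serre weight $b-a+1$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Th\'eor\`eme 5.3]{FL}. Part (2) is the recipe of \cite[\S2]{S87} applied to Fontaine--Laffaille modules of rank two: when $\sigma$ is reducible, $\sigma\otimes\chi^{-a}$ has the shape $\left(\begin{smallmatrix}\chi^{b-a}&*\\0&1\end{smallmatrix}\right)$ on $I_\ell$, and it is finite flat if $b-a=1$.

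\begin{theorem}[Serre's conjecture \cite{S87}, proved in \cite{KW,Ki}]\label{thm:KW}
Let $\ell\ge5$. An odd irreducible representation $\sigma:G_\Q\to\GL_2(k)$ arises from a cuspidal newform whose level is $\cond(\sigma)$ and whose weight is the Serre weight of $\sigma$.
\end{theorem}

\begin{theorem}[{Serre, Tate \cite[Ch.~III]{S68}}]\label{thm:char}
Let $E$ be a number field. An $\ell$-adic character of $G_E$ which is Hodge--Tate at the places above $\ell$ comes from an algebraic Hecke character. In particular it belongs to a compatible family of characters.
\end{theorem}

We also need a fact about Lie algebras. For $\gamma\in\GL_4(k)$ with characteristic polynomial $x^4-e_1x^3+e_2x^2-e_3x+e_4$, put
$$\Delta(\gamma)=e_2\,(e_1^2e_4-e_3^2).$$
This quantity detects invariant bilinear forms, much as in \cite[\S5.3]{DV08}.

\begin{lemma}\label{lem:lie}
Let $\ell$ exceed a certain absolute constant. Let $\g\subset M_4(k)$ be a Lie subalgebra which is irreducible on $k^4$ and is normalized by some $\gamma\in\GL_4(k)$ with $\Delta(\gamma)\neq0$. Then $\g\supset\mathfrak{sl}_4(k)$.
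\end{lemma}

\begin{proof}
Describe $\g$ by sixteen spanning matrices, and subspaces of $k^4$ by four spanning vectors. The assertion then becomes a single first-order sentence about the field $k$. By the Lefschetz principle \cite[\S2.2]{Ma}, if it holds over $\C$ then it holds over all algebraically closed fields of large characteristic.

Over $\C$, an irreducible $\g$ is reductive with scalar centre, so $[\g,\g]$ is semisimple and irreducible. Suppose that it is not $\mathfrak{sl}_4$. Then it is $\mathfrak{sp}_4$, $\mathfrak{so}_4$, or $\mathfrak{sl}_2$ acting by the symmetric cube. Each of these preserves a nondegenerate bilinear form, which is unique up to a scalar by Schur's lemma. So $\gamma$ multiplies the form by some $m$, and has the same characteristic polynomial as $m\gamma^{-1}$. This gives $e_1e_4=me_3$ and $e_2e_4=m^2e_2$. Either $e_2=0$, or $m^2=e_4$ and then $e_1^2e_4=e_3^2$. In both cases $\Delta(\gamma)=0$, a contradiction.
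\end{proof}

\section{Proof of the Main Theorem}

Throughout this section we discard finitely many $\lambda$ whenever convenient. Let $\Gamma=\bar\rho_\lambda(G_\Q)$, acting on $V=k^4$.

\begin{prop}\label{prop:three}
There is an absolute constant $C$ such that almost every $\lambda$ is in one of the following cases:
\begin{enumerate}
\item[(a)] $V$ is reducible;
\item[(b)] $V$ is irreducible, and is the direct sum of $n\in\{2,4\}$ subspaces which $G_\Q$ permutes transitively, through a homomorphism $\pi:G_\Q\to S_n$ unramified outside $N$;
\item[(c)] $V$ is irreducible and $|\Gamma|\geq\ell^{16}/C$.
\end{enumerate}
\end{prop}

\begin{proof}
By a \emph{curve} we mean a matrix $u(t)\in M_4(k[t])$ of degree at most $36$ with
$$u(0)=1,\qquad u(t)\in\Gamma\ \text{ for all }t\in\F_\ell.$$
Let $\g\subset M_4(k)$ be the $k$-span of the tangent vectors $u'(0)$ of all curves. Conjugation by $\Gamma$ takes curves to curves, so $\Gamma$ normalizes $\g$.

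\medskip
\noindent\emph{Step 1: $\g$ is a Lie algebra.} Let $X\in\g$, let $u$ be a curve, and put $Y=u'(0)$. Write $\adj$ for the adjugate matrix. The polynomial $u(t)\,X\adj u(t)$ has degree at most $144$ and takes values in $\g$ on $\F_\ell$. For $\ell>144$, all its coefficients therefore lie in $\g$. The coefficient of $t$ is $[Y,X]+\tr(Y)X$, so $[Y,X]\in\g$.

\medskip
\noindent\emph{Step 2: inertia provides curves.} The group $\bar\rho_\lambda(I_\ell)$ is a semidirect product $L\rtimes T$, with $L$ an $\ell$-group and $T$ cyclic of order prime to $\ell$. Choose a basis of $V$ in which $T$ is diagonal. Every $r\le4$ divides $12$, and $\psi_r=\psi_{12}^{\,1+\ell^r+\dots+\ell^{12-r}}$. Conjugating a character shifts the digits of its exponent cyclically. So Theorem \ref{thm:FL}(1) gives
$$T=\{\theta(x):x\in\F_{\ell^{12}}^\times\},\qquad
\theta(x)=\diag\Big(\prod_{j=0}^{11}\big(x^{\ell^j}\big)^{n_{ij}}\Big)_{1\le i\le4},$$
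where for each $j$ the integers $n_{1j},\dots,n_{4j}$ are $0,1,2,3$ in some order. Put $h_j=\diag(n_{1j},\dots,n_{4j})$. For $a\in\F_{\ell^{12}}\setminus\F_\ell$, define
$$u_a(t)=\diag\Big(\prod_{j=0}^{11}\big(1+a^{\ell^j}t\big)^{n_{ij}}\Big)_{1\le i\le4}.$$
This is a curve, because $u_a(t)=\theta(1+at)$ for $t\in\F_\ell$. Its tangent vector is $\sum_ja^{\ell^j}h_j$. As $a$ runs through a normal basis of $\F_{\ell^{12}}$ over $\F_\ell$, the matrix $(a^{\ell^j})_{a,j}$ is invertible. Hence $\g$ contains $h_0$, a diagonal matrix with eigenvalues $0,1,2,3$.

\medskip
From now on we assume that we are not in case (a).

\medskip
\noindent\emph{Step 3: if $\g$ is reducible on $V$, then (b) holds.} Let $U\neq V$ be a minimal nonzero $\g$-stable subspace. Its translates under $\Gamma$ are again minimal $\g$-stable subspaces. Each is stable under $h_0$, so is spanned by a subset of our basis. By minimality, distinct translates give disjoint subsets. Their sum is $\Gamma$-stable, so $V$ is their direct sum, and there are $2$ or $4$ of them. The group $T$ fixes each translate because it is diagonal, and $L$ does so because it is an $\ell$-group and $\ell>4$. Thus the permutation action is unramified at $\ell$, and hence outside $N$.

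\medskip
\noindent\emph{Step 4: if $\g$ is irreducible on $V$, then (c) holds.} Let $p$ be the prime in the hypothesis of Theorem \ref{thm:main}. Then $\Delta(\bar\rho_\lambda(\Frob_p))$ is the reduction of the nonzero number $p^6b_p(a_p^2-\bar a_p^2)$. For almost every $\lambda$, Lemma \ref{lem:lie} therefore gives $\g\supset\mathfrak{sl}_4(k)$. Since $\tr h_0=6\ne0$, we get $\g=M_4(k)$.

Choose curves $u_1,\dots,u_{16}$ with linearly independent tangent vectors, and consider
$$\Phi:k^{16}\to M_4(k),\qquad\Phi(t_1,\dots,t_{16})=u_1(t_1)\cdots u_{16}(t_{16}).$$
This map has degree at most $D=16\cdot36$ and sends $\F_\ell^{16}$ into $\Gamma$. Its Jacobian determinant $J$ has degree at most $16D$, and $J(0)\neq0$. So $J$ has at most $16D\ell^{15}$ zeros in $\F_\ell^{16}$, and for $\ell>32D$ it is nonzero at more than half of the points of $\F_\ell^{16}$. A point with $J\neq0$ is isolated in its fibre, and by B\'ezout's theorem \cite[\S12.3]{Fu} a fibre of $\Phi$ has at most $D^{16}$ isolated points. Hence $|\Gamma|\ge\ell^{16}/(2D^{16})$.
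\end{proof}

We now show that (i) holds if case (a) occurs infinitely often, that (ii) holds if case (b) occurs infinitely often, and that the image is as large as possible for almost every $\lambda$ in case (c). Together these prove Theorem \ref{thm:main}.

\subsection{Case (a)}

The argument here is that of \cite[\S3.1]{DV11}, arranged to cover one-dimensional constituents too. Fix a prime $q\nmid N$ with $q\equiv1\pmod c$. For $\lambda$ in case (a), let $\sigma$ be a constituent of $\bar\rho_\lambda$ of least dimension $r\in\{1,2\}$. By Theorem \ref{thm:FL}, $\det\sigma$ is the product of $\chi^w$ and a Dirichlet character modulo $c$, where $w\in[0,5]$ is the sum of the weights of $\sigma$. So $\lambda$ divides $P_q(q^w)$ if $r=1$, and $Q_q(q^w)$ if $r=2$. By purity these finitely many numbers are nonzero, except possibly $Q_q(q^3)$. For large $\ell$ we conclude that $r=2$ and $w=3$. Thus
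$$\bar\rho_\lambda=\sigma_1\oplus\sigma_2,\qquad\det\sigma_1=\varepsilon\chi^3,\quad\det\sigma_2=\varepsilon^{-1}\chi^3,$$
where $\sigma_1$ and $\sigma_2$ are irreducible with weights $\{0,3\}$ and $\{1,2\}$, and $\varepsilon$ is unramified at $\ell$.

Since $\cond(\varepsilon)^2$ divides $\cond(\sigma_1)\cond(\sigma_2)$, which divides $c$, the character $\varepsilon$ is defined modulo $d$. If $d=1$ it is trivial. Otherwise let $p$ be the prime of Condition A. Then $\varepsilon(p)p^3=\varepsilon(-1)p^3$ is a root of $Q_p$ modulo $\lambda$, so $\varepsilon(-1)=1$ as soon as $\lambda\nmid Q_p(-p^3)$. Hence $\sigma_1$ and $\sigma_2$ are odd.

By Theorems \ref{thm:FL}(2) and \ref{thm:KW}, $\sigma_1$ and $\sigma_2\otimes\chi^{-1}$ arise from newforms $f_1$ and $f_2$ of weights $4$ and $2$, with levels dividing $c$. There are finitely many such pairs. If case (a) occurs infinitely often, one pair serves for infinitely many $\lambda$. For each $p\nmid Nc$, the algebraic integer $a_p-a_p(f_1)-p\,a_p(f_2)$ then vanishes in infinitely many residue characteristics, so it is zero. The theorems of Chebotarev and Brauer--Nesbitt give (i).

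\subsection{Case (b)}

As in \cite[\S3.2]{DV11}, we pass to characteristic zero through the vanishing of traces. We then use Clifford theory for representations with distinct weights (compare \cite[\S3.1]{H23b}).

Suppose that case (b) occurs infinitely often. A transitive subgroup of $S_4$ other than $A_4$ and $S_4$ preserves a partition into two pairs. Adding the subspaces in pairs if necessary, we may assume that $\pi(G_\Q)$ is $S_2$, $A_4$ or $S_4$. Each of these groups has two properties that we shall use:
\begin{itemize}
\item it contains a subgroup $R$ of order $n$ whose nontrivial elements have no fixed point ($S_2$ itself, or the Klein four-group);
\item its subgroups of index $n$ are the point stabilizers, and so are conjugate.
\end{itemize}
By Hermite--Minkowski, one and the same $\pi$ occurs for infinitely many $\lambda$. Let $H$ be its kernel, and let $E$ be the field of degree $n$ fixed by a point stabilizer.

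If $p\nmid N$ and $\pi(\Frob_p)$ has no fixed point, then $a_p\equiv0$ modulo infinitely many $\lambda$, so $a_p=0$. Now let $\mu$ be \emph{any} prime of $K$, and let $W$ be the semisimplification of $\rho_\mu$ over $\overline K_\mu$. By Chebotarev,
\begin{equation}\label{eq:trace}
\tr(g\mid W)=0\quad\text{whenever $\pi(g)$ has no fixed point.}
\end{equation}
Decompose $W|_H=W_1\oplus\dots\oplus W_s$ into irreducibles. They are pairwise non-isomorphic, because the Hodge--Tate weights are distinct. So $\pi(G_\Q)$ permutes them, and the image of $H$ spans $\bigoplus_i\End(W_i)$.

We claim that $R$ acts freely on the set of the $W_i$. Let $\pi(g)\in R\setminus\{1\}$. By (\ref{eq:trace}) applied to the coset $gH$, we have $\tr(gx)=0$ for all $x\in\bigoplus_i\End(W_i)$. If $gW_i=W_i$, the choice $x=(g|_{W_i})^{-1}\in\End(W_i)$ gives $\dim W_i=0$, which is absurd. This proves the claim, and so $n$ divides $s$.

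Suppose that $s\neq n$. Then $n=2$ and $s=4$, and $W$ is the sum of two representations induced from Hodge--Tate characters of $H=G_E$. By Theorem \ref{thm:char} these characters lie in compatible families. Comparing traces shows that every $\rho_\lambda$ is reducible over $\overline K_\lambda$. This is impossible, since $\bar\rho_\lambda$ is irreducible in case (b).

Therefore $s=n$, and the $W_i$ are permuted transitively. It follows that $W$ is irreducible, so $W\cong\rho_\mu$. The stabilizer of each $W_i$ has index $n$, so one of them, say $W_1$, has stabilizer $G_E$. Hence $\rho_\mu\cong\Ind_E^\Q W_1$, with $\dim W_1=4/n$. An extension of $W_1$ to $G_\Q$ would be a quotient of $\rho_\mu$ by Frobenius reciprocity, so there is none. This proves (ii).

\subsection{Case (c)}

We may assume that $\ell>C$, that $\ell$ is unramified in $K$, and that $\rho_\lambda$ takes values in $\GL_4(\OO_\lambda)$. Let $S$ be $\SL_4$ if $\ell$ splits and $\SU_4$ if $\ell$ is inert.

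For inert $\ell$ we first recall why the image is unitary. By the shape of $P_p$, the absolutely irreducible representations $\rho_\lambda$ and $\chi^3(\rho_\lambda^*)^{-1}$ have the same traces. So $\rho_\lambda^*B\rho_\lambda=\chi^3B$ for some matrix $B\neq0$. As $B^*$ satisfies the same equation, we may take $B$ Hermitian, and we scale it to be integral and nonzero modulo $\ell$. The kernel of its reduction is $\Gamma$-stable, hence zero. A unimodular Hermitian form over $\OO_\lambda$ has an orthonormal basis, and in that basis $\rho_\lambda^*\rho_\lambda=\chi^3$.

In both cases, then, the image lies in the group displayed in the Introduction. Since $\chi$ maps onto $\Z_\ell^\times$, it suffices to prove that the closed subgroup $M=\rho_\lambda(G_{\Q(\zeta_{\ell^\infty})})$ of $S(\Z_\ell)$ is all of $S(\Z_\ell)$.

The group $\Gamma\cap S(\F_\ell)$ contains $\bar\rho_\lambda(G_{\Q(\zeta_\ell)})$, so its order is at least $|\Gamma|/\ell\geq\ell^{15}/C$. On the other hand
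$$|S(\F_\ell)|=\ell^6(\ell^2-1)(\ell^3\mp1)(\ell^4-1)<\ell^{15}.$$
So $\Gamma\cap S(\F_\ell)$ has fewer than $\ell$ cosets in $S(\F_\ell)$, and every element of order $\ell$ acts trivially on them. The group $S(\F_\ell)$ is perfect and is generated by transvections \cite{Ta}, which have order $\ell$. Hence $S(\F_\ell)\subset\Gamma$, and even $S(\F_\ell)\subset[\Gamma,\Gamma]$. As $M$ contains all commutators of the image of $\rho_\lambda$, it maps onto $S(\F_\ell)$.

We finish with Serre's lifting argument \cite[Ch.~IV, \S3.4]{S68}. For $m\ge1$, the map $1+\ell^mX\mapsto X\bmod\ell$ identifies the kernel of $S(\Z/\ell^{m+1})\to S(\Z/\ell^m)$ with the Lie algebra of $S$ over $\F_\ell$. This Lie algebra is spanned by elements $X$ with $X^2=0$, because it is a sum of conjugates of $\mathfrak{sl}_2(\F_\ell)$, one in each coordinate plane. For such an $X$, lift $1+X\in S(\F_\ell)$ to $1+Y\in M$. Since $Y^2\equiv0\pmod\ell$ and $\ell\geq5$, the binomial formula and induction on $m$ give
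$$(1+Y)^{\ell^m}\equiv1+\ell^mY\pmod{\ell^{m+1}}.$$
So $M$ maps onto $S(\Z/\ell^m)$ for every $m$, and $M=S(\Z_\ell)$. This completes the proof of Theorem \ref{thm:main}. \qed

\medskip
\noindent Remark: The constant $C$ is very large. To list the exceptional primes of a given example, the analysis of \cite{DV08}, which applies for $\ell>11$, remains the better tool.

\section{Proof of the Corollaries}

\subsection{Proof of \ref{cor:proj}}

The image contains $S(\Z_\ell)$, so only the index for inert $\ell$ has to be computed. Let $g$ be in the image, with $g^*g=m$ and $\det g=m^2$. For a scalar $z$, we have $z^{-1}g\in\SU_4(\Z_\ell)$ if and only if $z\bar z=m$ and $z^4=m^2$. Equivalently, $z\bar z=m$ and $\bar z=\pm z$. The norms of the units with $\bar z=z$ are the squares of $\Z_\ell^\times$, and the norms of those with $\bar z=-z$ are the negatives of the nonsquares. So if $\ell\equiv1\pmod4$ a suitable $z$ always exists. If $\ell\equiv3\pmod4$ it exists exactly when $m$ is a square. Since $m=x^3$ with $x\in\Z_\ell^\times$ arbitrary, this condition defines a subgroup of index $2$. \qed

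\subsection{Proof of \ref{cor:ss}}

Inertia at each $q\mid N$ acts in $\bar\rho_\lambda$ through an $\ell$-group. For $\ell\geq5$, neither $k^\times$ nor $S_4$ has an element of order $\ell$. So the character $\varepsilon$ of case (a) and the homomorphism $\pi$ of case (b) are unramified at every prime, hence trivial. This excludes case (b). It also makes Condition A unnecessary, as that condition served only to show that $\varepsilon$ is even. Finally, the nebentypus characters of $f_1$ and $f_2$ are trivial modulo infinitely many primes, so they are trivial. \qed

\end{document}
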